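\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\jx}{\langle\xi/\ell\rangle}
\allowdisplaybreaks

\begin{document}
\title[Euler-alignment system with pressure]{Critical well-posedness and sharp decay for the Euler-alignment system with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

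\begin{abstract}
We consider the compressible Euler system on $\R^N$ with singular alignment of order $\alpha\in(0,1]$. We prove global well-posedness for data that are small in a scaling critical Besov norm. For $\alpha<1$ this includes the endpoint space $H^{N/2+1-\alpha}$, and we show by norm inflation that the exponent cannot be lowered, in any dimension. For $N\ge2$ we also find the optimal decay exponent of the incompressible part of the velocity for every $\alpha\in(0,1]$. It equals that of the fractional heat equation if and only if $\alpha\ge N+\frac12-\sqrt{N^2+\frac14}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Euler-alignment system on $\R_+\times\R^N$,
\begin{equation}\label{EAS}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma=-\mu\rho\,\cA(u,\rho),\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
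\end{equation}
with density $\rho$, velocity $u$, and constants $\gamma\ge1$, $\mu>0$. Writing $\Lambda=(-\Delta)^{1/2}$, the alignment operator is
\[
\cA(u,\rho)=\Lambda^\alpha(\rho u)-u\Lambda^\alpha\rho
=c_{\alpha,N}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+\alpha}}\,\rho(y)\dd y,\qquad c_{\alpha,N}>0 .
\]
We study solutions near the equilibrium $(1,0)$, and set $a=\rho-1$.

The singular kernel makes alignment a nonlinear dissipation of order $\alpha$. Without pressure and in one dimension, it prevents shocks for every $\alpha\in(0,2)$ \cite{DKRT,ST}. With pressure, Chen, Tan and Tong \cite{CTT} constructed small global solutions on the torus. On $\R^N$, Bai, Miao, Tan and Xue \cite{BMTX} treated $\alpha\in(1,2)$ in the critical spaces
\begin{equation}\label{crit}
a_0\in\dot B^{N/2}_{2,1}\cap\dot B^{s_c}_{2,1},\qquad u_0\in\dot B^{s_c}_{2,1},\qquad s_c:=\tfrac N2+1-\alpha .
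\end{equation}
These are dictated by the map $(\rho,u)\mapsto(\rho,\lambda^{\alpha-1}u)(\lambda^\alpha t,\lambda x)$, which preserves \eqref{EAS} except that it multiplies the pressure by $\lambda^{2\alpha-2}$.

For $\alpha\in(0,1]$, Bai, Tan and Xue \cite{BTX} proved global well-posedness for small data in $H^s$, $s>\frac N2+1$, and left open the formulation of a critical theory. Choi and Jung \cite{CJ} recently lowered the condition to $s>s_c$ for $N\ge2$, uniformly in the Mach number.

Our first result reaches critical regularity. With $\Delta_j$ the homogeneous dyadic blocks, put
\[
\omega_j=\min\{1,2^{j(1-\alpha)}\},\qquad e_j=\|\Delta_ja\|_{L^2}+\omega_j\|\Delta_ju\|_{L^2},
\]
\[
\|(a,u)\|_X=\sum_{j\in\mathbb Z}2^{jN/2}e_j+\sup_{j\in\mathbb Z}2^{js_c}e_j .
\]
This norm is dominated by that of \eqref{crit}. For $\alpha=1$ it is equivalent to the $\dot B^{N/2}_{2,1}$ norm. For $\alpha<1$ it measures high frequencies only in $\dot B^{s_c}_{2,\infty}$, so that $H^{s_c}\hookrightarrow X$. We call a solution \emph{strong} if, on each bounded time interval, $\inf\rho>0$ and $(a,u)\in L^\infty_t(L^2\cap L^\infty)\cap L^2_tH^1$.

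\begin{theorem}[Global well-posedness]\label{thm:global}
Let $N\ge1$, $0<\alpha\le1$ and $K\ge\frac N2+1$. There are $\varepsilon,C>0$, depending only on $N,\alpha,\gamma,\mu,K$, with the following property. If $(a_0,u_0)\in L^2$ and
\begin{equation}\label{small}
\|(a_0,u_0)\|_X\le\varepsilon,
\end{equation}
then \eqref{EAS} has a global strong solution, unique among all strong solutions, with $\frac12\le\rho\le\frac32$ and $\sup_t\|(a,u)(t)\|_X\le C\|(a_0,u_0)\|_X$. If also $(a_0,u_0)\in H^s$ with $0\le s\le K$, then $(a,u)\in C_b(\R_+;H^s)$ and
\begin{equation}\label{Hs}
\sup_{t\ge0}\|(a,u)\|_{H^s}^2+\int_0^\infty\Big(\|\Lambda^{1-\frac\alpha2}a\|_{H^{s+\alpha-1}}^2+\|\Lambda^{\frac\alpha2}u\|_{H^s}^2\Big)\dd t\le C\|(a_0,u_0)\|_{H^s}^2 .
\end{equation}
On the set \eqref{small}, the solution map is continuous from $H^s$ to $C([0,T];H^s)$ for every $T$.
\end{theorem}

\begin{remark}
The $L^2$ and $H^s$ norms of the data may be arbitrarily large. For $\alpha<1$, rescaling gives global existence for the pressure $\mathrm{Ma}^{-2}\rho^\gamma$ whenever the data lie in $L^2$ and
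$\|a_0\|_{\dot B^{N/2}_{2,1}}+\mathrm{Ma}^{-1}\|a_0\|_{\dot B^{s_c}_{2,1}}+\|u_0\|_{\dot B^{s_c}_{2,1}}$
is below a constant independent of $\mathrm{Ma}>0$.
\end{remark}

The exponent $s_c$ cannot be lowered.

\begin{theorem}[Norm inflation]\label{thm:inflation}
Let $N\ge1$, $0<\alpha<1$ and $\frac N2<s<s_c$. For every $\epsilon>0$ there are $t_*\in(0,\epsilon)$ and a solution $(a,u)\in C([0,t_*];H^\infty)$ of \eqref{EAS}, with $\frac12\le\rho\le\frac32$, such that
\[
\|(a_0,u_0)\|_{H^s}\le\epsilon,\qquad\|u(t_*)\|_{\dot H^s}\ge\epsilon^{-1}.
\]
\end{theorem}

\begin{remark}
For $s\le\frac N2$, every ball about the origin in $H^s$ contains data with negative density. Hence the two theorems settle the question in the Sobolev scale: \eqref{EAS} is well-posed for small $H^s$ data if and only if $s\ge s_c$ when $\alpha<1$, and if and only if $s>\frac N2$ when $\alpha=1$. Theorem \ref{thm:inflation} makes no claim about finite-time blow-up.
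\end{remark}

We turn to large time behavior. For integrable data and $N\ge2$, the optimal $L^2$ decay rates of $a$ and $u$ were found in \cite{BTX}. It was also shown there that $\PP u=u-\nabla\Delta^{-1}\Div u$ decays at the fractional heat rate $t^{-N/(2\alpha)}$ if $\alpha\ge\frac{2N}{3N+2}$. To cover all $\alpha$, let
\[
r_*=\frac{3N+2-2\alpha}{2(2-\alpha)},\qquad\alpha_N=N+\tfrac12-\sqrt{N^2+\tfrac14}<\frac{2N}{3N+2}.
\]
Then $\frac N{2\alpha}\le r_*$ exactly when $\alpha\ge\alpha_N$.

\begin{theorem}[Asymptotic behavior]\label{thm:decay}
Let $N\ge2$, and let $\alpha,K,\varepsilon$ be as in Theorem \ref{thm:global}. Let $(\rho,u)$ be a global strong solution with $(a_0,u_0)\in L^1$ and $\|(a,u)(t_0)\|_X\le\varepsilon$ for some $t_0\ge0$. The following hold for large $t$.
\begin{enumerate}
\item For $0\le\beta\le K$,
\[
\|\Lambda^\beta a(t)\|_{L^2}\lesssim t^{-\frac{N+2\beta}{2(2-\alpha)}},\qquad
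\|\Lambda^\beta u(t)\|_{L^2}\lesssim t^{-\frac{N+2\beta+2(1-\alpha)}{2(2-\alpha)}} .
\]
If $\alpha<1$ and $\int a_0\dd x\ne0$, the reverse inequalities hold for $\beta=0$.
\item We have $\|\PP u(t)-e^{-\mu t\Lambda^\alpha}\PP(\rho_0u_0)\|_{L^2}\lesssim t^{-1-\frac N{2\alpha}}+t^{-r_*}$. In particular,
\begin{equation}\label{Pu}
\|\PP u(t)\|_{L^2}\lesssim t^{-\min\{\frac N{2\alpha},\,r_*\}} .
\end{equation}
\item The exponent in \eqref{Pu} is optimal for every $\alpha$. If $\alpha>\alpha_N$ and $\int\rho_0u_0\dd x\ne0$, then $\|\PP u(t)\|_{L^2}\sim t^{-N/(2\alpha)}$. If $\alpha\le\alpha_N$, there are data in $L^1\cap H^\infty$, arbitrarily small in $L^1\cap H^K$, for which $\limsup_{t\to\infty}t^r\|\PP u(t)\|_{L^2}=\infty$ for all $r>r_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis at $t_0$ also holds for every global solution, of any size, that stays bounded in some $H^s$ with $s>s_c$ and stays uniformly away from vacuum; see Lemma \ref{lem:eventual}. Part (1) extends the rates of \cite{BTX} to critical data and to higher derivatives. Part (3) shows that the heat rate for $\PP u$ is false when $\alpha<\alpha_N$.
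\end{remark}

Several ideas are borrowed. We symmetrize as in \cite{STW,BTX}, and our Lyapunov functional is a fractional version of Danchin's \cite{Dan}. Absorbing transport errors by weak dissipation at the critical Sobolev exponent is familiar from the quasi-geostrophic equation \cite{Miura}, and our weights play the role of frequency envelopes \cite{Tao}. Uniqueness combines relative energy \cite{Daf} with a Yudovich-type splitting \cite{Yud}. Norm inflation for dissipative incompressible models has been derived from Euler dynamics in \cite{Luo,TX,FWW}, and mixing by a radial vortex is used in \cite{CMO}. Here we add a low Mach number limit in the manner of \cite{KM}. The decay proof uses Fourier splitting \cite{Sch}.

Section \ref{sec:prelim} collects the nonlinear estimates. Sections \ref{sec:global}, \ref{sec:inflation} and \ref{sec:decay} prove the three theorems in order.

\section{Preliminary}\label{sec:prelim}
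We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. The block $f_j=\Delta_jf$ has spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$, and $S_j=\sum_{l<j}\Delta_l$; see \cite{BCD}. We often use $\|f_j\|_{L^\infty}\lesssim\|\widehat{f_j}\|_{L^1}\lesssim2^{jN/2}\|f_j\|$.

Fix $L=K+2N+4$ and an integer $M\ge2L/\alpha+4$, and set
\[
\Gamma_n=\min\{2^{nN/2},2^{-nM}\}\qquad(n\in\mathbb Z).
\]
A positive sequence $w$ is \emph{admissible} if $1\le w_{j+1}/w_j\le2^{M-1}$. In that case $w_j\Gamma_{j-k}\le2^{-|j-k|/2}w_k$, so
\begin{equation}\label{young}
\|w\,(\Gamma*z)\|_{\ell^p}\lesssim\|wz\|_{\ell^p},\qquad1\le p\le\infty .
\end{equation}

\begin{lemma}[Composition]\label{lem:comp}
Let $F$ be smooth near $0$, with $F(0)=0$. If $f\in L^2$ is small enough in $\dot B^{N/2}_{2,1}$, then $\|\Delta_jF(f)\|\lesssim\sum_k\Gamma_{j-k}\|f_k\|$.
\end{lemma}
\begin{proof}
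Telescoping gives $F(f)=\sum_kF^kf_k$, where $F^k=\int_0^1F'(S_kf+\tau f_k)\dd\tau$. The chain rule and the Moser inequality give $\|\nabla^nF^k\|_{L^\infty}\lesssim2^{kn}$ for $n\le M$, and $\|\nabla^MF^k\|\lesssim2^{k(M-N/2)}$. For $j>k-5$ we use
\[
\|\Delta_j(F^kf_k)\|\lesssim2^{-jM}\|\nabla^M(F^kf_k)\|\lesssim2^{(k-j)M}\|f_k\| .
\]
For $j\le k-5$, only frequencies $\gtrsim2^k$ of $F^k$ contribute, and this part of $F^k$ has $L^2$ norm $\lesssim2^{-kN/2}$. Bernstein's inequality from $L^1$ to $L^2$ then gives the bound $2^{(j-k)N/2}\|f_k\|$.
\end{proof}

Write $\cA(u,\rho)=\Lambda^\alpha u+\cC(u,a)$, where $\cC(u,a)=\Lambda^\alpha(au)-u\Lambda^\alpha a$. Up to a constant,
\begin{equation}\label{symbol}
\widehat{\cC(u,a)}(\xi)=\int\big(|\xi|^\alpha-|\eta|^\alpha\big)\widehat u(\xi-\eta)\widehat a(\eta)\dd\eta,\qquad\big||\xi|^\alpha-|\eta|^\alpha\big|\le|\xi-\eta|^\alpha .
\end{equation}
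Young's inequality therefore gives, for $r>\frac N2$,
\begin{equation}\label{Csimple}
\begin{gathered}
\|\cC(u,a)\|\lesssim\min\big\{\||\xi|^\alpha\widehat u\|_{L^1}\|a\|,\ \|\Lambda^\alpha u\|\|\widehat a\|_{L^1}\big\},\\
\|\cC(u,a)\|_{H^r}\lesssim\|\Lambda^\alpha u\|_{H^r}\|a\|_{H^r}.
\end{gathered}
\end{equation}

\begin{lemma}[Commutators]\label{lem:comm}
Let $\Theta_k(f)=\sum_{l\le k+5}2^{l(N/2+1)}\|f_l\|$, and let $\partial$ be a first order derivative. Then
\begin{align*}
\|\Delta_j(f\partial g)-S_{j-1}f\,\partial g_j\|&\lesssim\sum_{k\ge j-5}\Gamma_{j-k}\big(\Theta_k(f)\|g_k\|+\Theta_k(g)\|f_k\|\big),\\
\|\Delta_j\cC(u,a)\|&\lesssim2^{j(\alpha-1)}\Theta_j(u)\sum_{|k-j|\le5}\|a_k\|+\|a\|_{\dot B^{N/2}_{2,1}}\sum_{k\ge j-1}\Gamma_{j-k}2^{k\alpha}\|u_k\| .
\end{align*}
\end{lemma}
\begin{proof}
Split $f=S_{j-1}f+\sum_{k\ge j-1}f_k$. The first piece produces $[\Delta_j,S_{j-1}f]\partial g$. It involves only the blocks $g_k$ with $|k-j|\le5$, and its symbol is $O(|\xi-\eta|)$, where $\xi-\eta$ is the frequency of $f$. So it is bounded by $\sum_{|k-j|\le5}\Theta_k(f)\|g_k\|$.

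In $\Delta_j(f_k\partial g)$ only the blocks $g_l$ with $l\le k+3$ occur, which gives the bound $\|f_k\|\Theta_k(g)$. If $k\ge j+5$, then also $l\ge k-2$, and Bernstein's inequality from $L^1$ to $L^2$ gains the factor $2^{(j-k)N/2}$.

For the second estimate, split $u$ in the same way. The symbol in \eqref{symbol} is $O(2^{j(\alpha-1)}|\xi-\eta|)$ for $S_{j-1}u$, and $O(2^{k\alpha})$ for $u_k$. Apply Young's inequality, except when $k\ge j+5$. In that case bound the convolution pointwise by $C2^{k\alpha}\|u_k\|\sum_{|l-k|\le3}\|a_l\|$, and integrate over $|\xi|\sim2^j$.
\end{proof}

We use the following local theory; see \cite[Theorem 2.1]{CTT} and its statement on $\R^N$ in \cite[Section 3.3]{BTX}.

\begin{proposition}\label{prop:local}
Let $s>\frac N2+1$, $(a_0,u_0)\in H^s$ and $\inf\rho_0>0$. Then \eqref{EAS} has a unique maximal solution in $C([0,T^*);H^s)$. If $T^*<\infty$ and $\rho$ stays bounded away from zero, then $\int_0^{T^*}\|(a,u)\|_{W^{1,\infty}}\dd t=\infty$.
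\end{proposition}
In particular, $H^\infty$ data give $H^\infty$ solutions for as long as the solution stays Lipschitz and away from vacuum. We call such solutions smooth.

\section{Global well-posedness}\label{sec:global}
Let $c=\sqrt\gamma$, $\theta=\frac{\gamma-1}2$ and $\sigma=c\int_1^\rho r^{\theta-1}\dd r$. Then $a=A(\sigma)$, where $A$ is a smooth diffeomorphism near $0$ with $A(0)=0$. The system becomes
\begin{equation}\label{sym}
\begin{cases}
\partial_t\sigma+u\cdot\nabla\sigma+(c+\theta\sigma)\Div u=0,\\
\partial_tu+u\cdot\nabla u+(c+\theta\sigma)\nabla\sigma+\mu\Lambda^\alpha u=-\mu\cC(u,a).
\end{cases}
\end{equation}
We set $\kappa_j=\max\{1,2^{j(1-\alpha)}\}$ and $d_j=\min\{2^{j(2-\alpha)},2^{j\alpha}\}$, so that
\[
\omega_j\kappa_j=2^{j(1-\alpha)},\qquad d_j=2^{j\alpha}\omega_j^2=2^{j(2-\alpha)}\kappa_j^{-2}.
\]

\subsection{The linearized system}
Let $E_j=\|\sigma_j\|+\omega_j\|u_j\|$. For a large constant $B$, put $y_j=B4^{j(1-\alpha)}$ and
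\[
\cL_j=\|\sigma_j\|^2+y_j\big(\|\sigma_j\|^2+\|u_j\|^2\big)+\frac{2c}\mu\langle\nabla\Lambda^{-\alpha}\sigma_j,u_j\rangle\sim\kappa_j^2E_j^2 .
\]
Along the linearization of \eqref{sym}, the terms $\langle u_j,\nabla\sigma_j\rangle$ cancel in $\cL_j'$. For $B$ large this leaves
\begin{equation}\label{lin}
\tfrac12\cL_j'=-\mu y_j\|\Lambda^{\frac\alpha2}u_j\|^2+\frac\gamma\mu\|\Lambda^{-\frac\alpha2}\Div u_j\|^2-\frac\gamma\mu\|\Lambda^{1-\frac\alpha2}\sigma_j\|^2\le-c_0d_j\cL_j,
\end{equation}
with $c_0>0$ independent of $j$.

\subsection{A priori estimates}
For a smooth solution on $[0,T]$, define $D_j=d_j\|\sigma_j\|+2^{j\alpha}\omega_j\|u_j\|$ and
\[
Z_j=\sup_{[0,T]}E_j+\int_0^TD_j\dd t,\qquad\cX=\cX(T)=\sum_j2^{jN/2}Z_j+\sup_j2^{js_c}Z_j .
\]

\begin{proposition}\label{prop:apriori}
There is $r_0>0$ such that $\cX\le r_0$ implies
\[
\cX\lesssim\|(\sigma_0,u_0)\|_X,\qquad\|wZ\|_{\ell^2}\lesssim\|wE(0)\|_{\ell^2}\quad\text{for every admissible }w,
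\]
with constants independent of $T$ and $w$.
\end{proposition}
\begin{proof}
\textbf{Step 1}: Localized energy. Put $v=S_{j-1}u$ and $b=\theta S_{j-1}\sigma$. Then $\|b\|_{L^\infty}\lesssim\cX$, and
\begin{align*}
(\partial_t+v\cdot\nabla)\sigma_j+(c+b)\Div u_j&=F_j,\\
(\partial_t+v\cdot\nabla)u_j+(c+b)\nabla\sigma_j+\mu\Lambda^\alpha u_j&=G_j .
\end{align*}
Here $F_j$ consists of the commutators in Lemma \ref{lem:comm} with $(f,g)=(u,\sigma)$ and $(\sigma,u)$. Likewise $G_j$ consists of those with $(f,g)=(u,u)$ and $(\sigma,\sigma)$, together with $-\mu\Delta_j\cC(u,a)$. We claim that
\begin{equation}\label{Lj}
\tfrac12\cL_j'+c_0d_j\cL_j\lesssim\kappa_j^2E_j\cR_j,
\end{equation}
where
\[
\cR_j=\Theta_j(u)E_j+\Theta_j(\sigma)\|u_j\|+\cX D_j+\|F_j\|+\omega_j\|G_j\| .
\]
By \eqref{lin}, only the terms containing $v$, $b$, $F_j$ and $G_j$ need to be estimated.

After integration by parts, the transport terms involve only $\Div v$ and $\langle[\nabla\Lambda^{-\alpha},v\cdot\nabla]\sigma_j,u_j\rangle$. The symbol of $\nabla\Lambda^{-\alpha}$ has Lipschitz constant $O(2^{-j\alpha})$ on the $j$th annulus, and $\||\xi|\widehat v\|_{L^1}\lesssim\Theta_j(u)$. So these terms are $O(\Theta_j(u)\cL_j)$.

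In the part of $\cL_j$ multiplied by $y_j$, the two terms with $b$ add up to $y_j\int\sigma_ju_j\cdot\nabla b\dd x$. This is $O(\kappa_j^2E_j\Theta_j(\sigma)\|u_j\|)$. The other terms with $b$ are bounded by
\[
C\|b\|_{L^\infty}\Big(2^j\|\sigma_j\|\|u_j\|+2^{j(2-\alpha)}\big(\|\sigma_j\|^2+\|u_j\|^2\big)\Big)\lesssim\cX\kappa_j^2E_jD_j,
\]
because $2^j=\kappa_j2^{j\alpha}\omega_j$ and $2^{j(2-\alpha)}=\kappa_j^2d_j$. The sources contribute $O(\kappa_j^2E_j(\|F_j\|+\omega_j\|G_j\|))$. This proves \eqref{Lj}.

Dividing by $\cL_j^{1/2}$ and integrating, we bound $\sup E_j+\int d_jE_j\dd t$ by $CE_j(0)+C\int\cR_j\dd t$. For $j\ge0$ we have $D_j=d_jE_j$. For $j<0$ we have $2^j\omega_j=d_j$, so the equation for $u_j$ alone gives, for some $c_1>0$,
\[
\omega_j\frac{\mathrm d}{\mathrm dt}\|u_j\|+c_12^{j\alpha}\omega_j\|u_j\|\lesssim d_j\|\sigma_j\|+\cR_j .
\]
In both cases,
\begin{equation}\label{Zj}
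Z_j\lesssim E_j(0)+\int_0^T\cR_j\dd t .
\end{equation}

\textbf{Step 2}: The remainder. By definition, $\kappa_l2^{lN/2}Z_l\le\cX$ for all $l$. Summing over $l\le k+5$ gives
\begin{equation}\label{Theta}
\|\Theta_k(u)\|_{L^\infty_T}\lesssim2^{k\alpha}\cX,\qquad\|\Theta_k(\sigma)\|_{L^\infty_T}\lesssim2^{k\alpha}\omega_k\cX .
\end{equation}
We also have
\begin{equation}\label{Theta1}
\|\Theta_k(u)\|_{L^1_T}\le\sum_{l\le k+5}\kappa_l2^{lN/2}Z_l\lesssim\min\{\kappa_k,1+|k|\}\,\cX .
\end{equation}
It follows that
\[
\int_0^T\Big(\Theta_k(u)\|\sigma_k\|+\Theta_k(\sigma)\|u_k\|+\omega_k\Theta_k(u)\|u_k\|+\omega_k\Theta_k(\sigma)\|\sigma_k\|\Big)\dd t\lesssim\cX Z_k .
\]
Indeed, for the first term with $k\le0$ we use \eqref{Theta1}. In every other case, \eqref{Theta} bounds the integrand by $C\cX D_k$. Thus no Lipschitz bound on $u$ is needed.

Next, Lemma \ref{lem:comp} gives $\sup_t\|a_k\|\lesssim(\Gamma*Z)_k$ and $\sup_t\|a\|_{\dot B^{N/2}_{2,1}}\lesssim\cX$. Note that $\omega_j2^{j(\alpha-1)}\kappa_j=1$, and that $\omega_j\lesssim\omega_k$ for $k\ge j-5$. Lemma \ref{lem:comm} and \eqref{Theta1} therefore give
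\[
\omega_j\int_0^T\|\Delta_j\cC(u,a)\|\dd t\lesssim\cX\,(\Gamma*Z)_j .
\]
Inserting these bounds and the first estimate of Lemma \ref{lem:comm} into \eqref{Zj}, we obtain
\[
Z_j\lesssim E_j(0)+\cX\,(\Gamma*Z)_j .
\]
Now apply \eqref{young} with $(w_j,p)=(2^{jN/2},1)$, with $(2^{js_c},\infty)$, and with any admissible $w$ and $p=2$. All these norms of $Z$ are finite for a smooth solution, so the last term is absorbed if $r_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
\textbf{Step 1}: Relative energy. Let $H''(\rho)=\gamma\rho^{\gamma-2}$ and $H(\tilde\rho|\rho)=H(\tilde\rho)-H(\rho)-H'(\rho)(\tilde\rho-\rho)$. For two strong solutions $(\rho,u)$ and $(\tilde\rho,\tilde u)$, put $z=\tilde u-u$ and
\[
\cE=\int\Big(\tfrac12\tilde\rho|z|^2+H(\tilde\rho|\rho)\Big)\dd x\sim\|(\tilde a-a,z)\|^2 .
\]
The time derivatives of strong solutions lie in $L^2_tL^2$, so we may differentiate $\cE$. We have
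\[
(\partial_t+\tilde u\cdot\nabla)z=-z\cdot\nabla u-\nabla\big(H'(\tilde\rho)-H'(\rho)\big)-\mu\cA(z,\tilde\rho)-\mu\cC(u,\tilde a-a).
\]
Together with the two continuity equations, this gives
\begin{equation}\label{rel}
\begin{aligned}
\cE'+\mu\langle\tilde\rho z,\cA(z,\tilde\rho)\rangle={}&-\int\Big(\tilde\rho\,(z\cdot\nabla u)\cdot z+(\gamma-1)H(\tilde\rho|\rho)\Div u\Big)\dd x\\
&-\mu\langle\tilde\rho z,\cC(u,\tilde a-a)\rangle .
\end{aligned}
\end{equation}
By symmetry of the kernel, $\langle\tilde\rho z,\cA(z,\tilde\rho)\rangle\ge(\inf\tilde\rho)^2\|\Lambda^{\alpha/2}z\|^2$. Comparing with the constant solution, we find that any strong solution with density bounded above and below satisfies
\begin{equation}\label{energy}
\sup_t\|(a,u)\|^2+\int\|\Lambda^{\frac\alpha2}u\|^2\dd t\lesssim\|(a_0,u_0)\|^2 .
\end{equation}

\textbf{Step 2}: Smooth data. Let $(a_0,u_0)\in H^\infty$ satisfy \eqref{small}. By Lemma \ref{lem:comp} and \eqref{young}, the norms $\|wE\|_{\ell^p}$ and $\|we\|_{\ell^p}$ are equivalent for admissible $w$, as long as $a$ or $\sigma$ is small in $\dot B^{N/2}_{2,1}$. The function $T\mapsto\cX(T)$ is continuous. So Proposition \ref{prop:apriori} and a continuity argument give $\cX(T)\lesssim\|(a_0,u_0)\|_X$ for all $T<T^*$. In particular $\frac12\le\rho\le\frac32$.

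We have $\sup E_j^2+\int d_jE_j^2\dd t\le2Z_j^2$. Hence, if $w_j$ and $w_jd_j^{1/2}$ are admissible, then with $t_1=0$,
\begin{equation}\label{weighted}
\sup_{t\ge t_1}\sum_jw_j^2e_j(t)^2+\int_{t_1}^{T^*}\sum_jw_j^2d_je_j(t)^2\dd t\lesssim\sum_jw_j^2e_j(t_1)^2 .
\end{equation}
Take $w_j=\max\{1,2^{js}\}$, and use \eqref{energy} for the low frequencies of $u$. This proves \eqref{Hs}, even for $s\le K+1$. Proposition \ref{prop:local} then gives $T^*=\infty$.

We record three further bounds, valid for all $n\ge1$:
\begin{equation}\label{loglip}
\begin{gathered}
\int_0^\infty\|\nabla S_nu\|_{L^\infty}\dd t\lesssim n\varepsilon,\qquad\int_0^\infty\|\nabla(I-S_n)u\|\dd t\lesssim2^{-nN/2},\\
\int_0^T\||\xi|^\alpha\widehat u\|_{L^1}\dd t\lesssim1+T\|(a_0,u_0)\| .
\end{gathered}
\end{equation}
The first is \eqref{Theta1}. The other two follow from $\int\|u_j\|\dd t\le2^{-j\alpha}Z_j$ for $j\ge0$, and from \eqref{energy}. Moreover $\sum_{j\ge0}2^{j(1-\alpha/2)}Z_j\lesssim\cX$, since either $1-\frac\alpha2<s_c$ or $N=\alpha=1$. Hence the norms defining a strong solution on $[0,T]$ are bounded in terms of $T$ and $\|(a_0,u_0)\|$.

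\textbf{Step 3}: Stability. Suppose that $u$ satisfies \eqref{loglip}, and let $(\tilde\rho,\tilde u)$ be any strong solution on $[0,T]$. In \eqref{rel}, split $u=S_nu+(I-S_n)u$ in the integral, and use \eqref{Csimple} for the last term. We get
\[
\cE'\le\big(C\|\nabla S_nu\|_{L^\infty}+C'\||\xi|^\alpha\widehat u\|_{L^1}\big)\cE+C'\|\nabla(I-S_n)u\|\,\cE^{1/2}.
\]
The constant $C$ depends only on $N$ and $\gamma$, whereas $C'$ may depend on the $L^\infty$ bounds and the density lower bounds of the two solutions. For $\varepsilon$ small, Gronwall's inequality yields
\[
\sup_{[0,T]}\cE^{1/2}\le C''2^{nN/4}\big(\cE(0)^{1/2}+2^{-nN/2}\big),
\]
with $C''$ independent of $n$. Optimizing in $n$, we find, when $\cE(0)\le1$,
\begin{equation}\label{holder}
\sup_{[0,T]}\|(\tilde a-a,\tilde u-u)\|\le C'''\|(\tilde a_0-a_0,\tilde u_0-u_0)\|^{1/2}.
\end{equation}

\textbf{Step 4}: General data. Solve \eqref{EAS} with the data $S_n(a_0,u_0)$. By \eqref{holder}, the solutions converge in $C([0,T];L^2)$. They are bounded in $L^\infty_{t,x}\cap L^2_TH^1$, so the limit is a strong solution. By Fatou's lemma it satisfies the $X$ bound, \eqref{Hs}, \eqref{weighted} and \eqref{loglip}. Step 3 then gives uniqueness. After reducing $\varepsilon$ by a constant factor, we may restart the solution at any time. So \eqref{weighted} holds for every $t_1\ge0$.

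Finally, consider a sequence of data satisfying \eqref{small} and converging in $H^s$. It remains bounded if the weight $\max\{1,2^{js}\}$ is multiplied by a suitable sequence $\chi_j\to\infty$ with $1\le\chi_{j+1}/\chi_j\le2$. By \eqref{weighted}, the high frequency tails of the solutions are uniformly small in $L^\infty_tH^s$. With \eqref{holder}, this gives convergence in $H^s$, uniformly on $[0,T]$. Applied to $S_n(a_0,u_0)$, it also gives continuity in time. \qed

\section{Norm inflation}\label{sec:inflation}
Below $s_c$, concentrated data see neither the alignment nor, if $N\ge2$, the compressibility. We first produce norm growth for the limiting equations. These are
\begin{align}
&\partial_tU+(1+\theta)U\partial_xU=0&&(N=1),\label{burgers}\\
&\partial_tU+U\cdot\nabla U+\nabla\Pi=0,\quad\Div U=0&&(N\ge2).\label{euler}
\end{align}
For \eqref{euler} we use the classical local theory, and the global H\"older and Sobolev theory in two dimensions \cite[Chapters 3 and 4]{MB}. Note that $\Pi=(-\Delta)^{-1}\partial_i\partial_l(U^iU^l)$ belongs to $H^\infty$ when $U$ does.

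\subsection{Growth for the limiting equations}
\begin{lemma}\label{lem:growth}
Let $\frac12<s<\frac32$ if $N=1$, and let $s>1$ if $N\ge2$. For every $R$ there are $T>0$ and a solution $U\in C^\infty([0,T];H^\infty)$ of \eqref{burgers}, respectively \eqref{euler}, with $\|U(T)\|_{\dot H^s}\ge R\|U(0)\|_{\dot H^s}>0$.
\end{lemma}
\begin{proof}
\textbf{Case} $N=1$. Choose $U_0\in C_c^\infty$ with $U_0'\ge-1$ everywhere and $U_0'=-1$ on $[0,1]$. The solution is smooth for $t<1/(1+\theta)$. The characteristics from $0$ and $1$ carry different values and meet at that time. So the $C^{s-1/2}$ seminorm tends to infinity, and hence so does the $\dot H^s$ norm.

\textbf{Case} $N=2$. Put $\beta=s-1$ and use polar coordinates $(r,\vartheta)$. Let $\bar U=\Omega(r)x^\perp$, where $\Omega\in C_c^\infty(0,\infty)$ equals $r^{-2}$ on $[1,4]$. This is a steady flow whose vorticity $\bar\zeta$ vanishes for $1\le r\le4$. Fix $0\ne g\in C_c^\infty(2,3)$, and let $U^n$ be the global solution with data
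\[
U^n_0=\bar U+\nabla^\perp\big(n^{-\beta-2}g(r)\cos n\vartheta\big).
\]
These data are bounded in $H^s$ and tend to $\bar U$ in $L^2$. Their vorticities are $\bar\zeta+n^{-\beta}g_n(r)\cos n\vartheta$, where $g_n\to G:=-g/r^2$ uniformly. They have a fixed compact support and are bounded in $C^{\beta_0}$, $\beta_0=\min\{\beta,\frac12\}$.

Fix $T\ge1$. On $[0,T]$, the fields $U^n$ are bounded in $C^{1,\beta_0}$, and they tend to $\bar U$ in $L^2$ by the energy estimate for the difference. So they converge in $W^{1,\infty}$. The inverse $\Phi_n$ of the time-$T$ flow map therefore converges in $C^1$ to $(r,\vartheta)\mapsto(r,\vartheta-T\Omega(r))$.

Let $\chi\in C_c^\infty(\{1<r<4\})$ equal $1$ for $\frac32\le r\le\frac72$. For large $n$, the vorticity $\zeta^n$ of $U^n$ satisfies
\[
\chi\zeta^n(T)=n^{-\beta}f_n,\qquad f_n=(g_n\cos n\vartheta)\circ\Phi_n .
\]
Since $\Phi_n$ preserves area, $\|f_n\|$ has a positive limit independent of $T$. The phase $\Psi_n=\vartheta\circ\Phi_n$ satisfies $\partial_r\Psi_n\to2T/r^3$ uniformly on the support of $G$. Hence
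\[
f_n=\frac1{nT}\Div\Big(\tfrac12r^3G\sin(n\Psi_n)\frac x{r}\Big)+o(1)\quad\text{in }L^2 .
\]
The part of $f_n$ with $|\xi|\le\eta nT$ thus has $L^2$ norm at most $C\eta+o(1)$, with $C$ independent of $T$. Taking $\eta$ small, we get $\|\chi\zeta^n(T)\|_{H^\beta}\gtrsim T^\beta$ for large $n$, with a constant independent of $T$. On the other hand,
\[
\|\chi\zeta^n(T)\|_{H^\beta}\lesssim\|U_0^n\|+\|U^n(T)\|_{\dot H^s}.
\]
It remains to take $T$ large and then $n$ large.

\textbf{Case} $N\ge3$. We argue by induction on $N$, with $s$ fixed. Let $(U,\Pi)$ be a solution on $\R^{N-1}$ with growth ratio $2R$. Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Write $x=(x',x_N)$ and $\chi_h=\chi(hx_N)$, and set
\[
U^h=\big(\chi_hU(\chi_ht,x'),0\big),\qquad\Pi^h=\chi_h^2\,\Pi(\chi_ht,x').
\]
This pair solves \eqref{euler} on $\R^N$ up to the force $(0,\partial_N\Pi^h)$. The force is $O(h^{1/2})$ in every $H^k$, and $U^h$ is bounded in every $W^{k,\infty}$.

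Let $V$ be the exact solution with data $U^h(0)$, and fix an integer $k>s+N$. The difference $w=V-U^h$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_{H^k}\lesssim(1+\|w\|_{H^k})\|w\|_{H^k}+h^{1/2}.
\]
So for small $h$, $V$ exists on $[0,T]$ and $\|w\|_{H^k}\lesssim h^{1/2}$. Finally,
\[
h\|U^h(T)\|_{\dot H^s}^2\ge2\|U(T)\|_{\dot H^s}^2,\qquad\lim_{h\to0}h\|U^h(0)\|_{\dot H^s}^2=\|\chi\|^2\|U(0)\|_{\dot H^s}^2\le4\|U(0)\|_{\dot H^s}^2 .
\]
For the first inequality, keep only the $x'$ derivatives and the region $|hx_N|\le1$. Thus $V$ has growth ratio at least $R$ when $h$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inflation}}
Take $U$ and $T$ from Lemma \ref{lem:growth}. We write $(\sigma,u)(t,x)=\delta W(\delta\lambda t,\lambda x)$, with $W=(\Sigma,V)$. Then \eqref{sym} becomes
\begin{equation}\label{scaled}
\begin{cases}
\partial_t\Sigma+V\cdot\nabla\Sigma+(c/\delta+\theta\Sigma)\Div V=0,\\
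\partial_tV+V\cdot\nabla V+(c/\delta+\theta\Sigma)\nabla\Sigma=-\nu\cA(V,\varrho),
\end{cases}
\end{equation}
where $\varrho=1+A(\delta\Sigma)$ and $\nu=\mu\lambda^{\alpha-1}/\delta$. For a fixed $\eta>0$ we choose $\delta=\eta\lambda^{N/2-s}$. Then $\nu=\mu\lambda^{s-s_c}/\eta$, and both $\delta$ and $\nu$ tend to $0$ as $\lambda\to\infty$.

Define an approximate solution $\bar W=(\bar\Sigma,\bar V)$ and the initial data by
\begin{align*}
\bar W&=(U,U)(t,x-ct/\delta),&W(0)&=(U_0,U_0)&&\text{if }N=1,\\
\bar W&=(\delta\Pi/c,\,U),&W(0)&=(0,U_0)&&\text{if }N\ge2 .
\end{align*}
Fix an integer $k>\frac N2+2$. Then $\bar W$ is bounded in $H^{k+1}$, and it solves \eqref{scaled} with $\nu=0$ up to an error $O(\delta)$ in $H^k$. The difference $w=W-\bar W=(w_1,w_2)$ is initially $O(\delta)$ in $H^k$.

As long as $\|w\|_{H^k}\le1$, we have $\|\varrho-1\|_{H^k}\lesssim\delta$. By \eqref{Csimple} with $r=k$ and $r=k-\frac\alpha2$, we get $\|\cA(\bar V,\varrho)\|_{H^k}\lesssim1$ and, for small $\delta$,
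\[
\langle\cA(w_2,\varrho),w_2\rangle_{H^k}\ge\|\Lambda^{\frac\alpha2}w_2\|_{H^k}^2-C\delta\|w_2\|_{H^{k+\alpha/2}}^2\ge-C\|w_2\|_{H^k}^2 .
\]
The left side of \eqref{scaled} is symmetric hyperbolic. Its terms of size $1/\delta$ have constant coefficients, so they drop out of the $H^k$ energy estimate. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_{H^k}\lesssim\|w\|_{H^k}+\delta+\nu .
\]
For large $\lambda$, Proposition \ref{prop:local} shows that $W$ exists on $[0,T]$, and $\|w\|_{H^k}\lesssim\delta+\nu$ there.

Now undo the scaling, and put $t_*=T/(\delta\lambda)$. As $\lambda\to\infty$, we have $t_*\to0$, $\|(a_0,u_0)\|\to0$, and $a\to0$ uniformly. Moreover,
\[
\|(a_0,u_0)\|_{\dot H^s}\le C\eta\|U_0\|_{\dot H^s},\qquad\|u(t_*)\|_{\dot H^s}\to\eta\|U(T)\|_{\dot H^s}\ge R\eta\|U_0\|_{\dot H^s}.
\]
By Lemma \ref{lem:comp}, $C$ is independent of $U$. We conclude by taking $\eta\|U_0\|_{\dot H^s}$ to be a small multiple of $\epsilon$, and $R$ a large multiple of $\epsilon^{-2}$. \qed

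\section{Asymptotic behavior}\label{sec:decay}
In this section $N\ge2$, and constants may depend on the solution. We begin with the hypothesis of Theorem \ref{thm:decay}.

\begin{lemma}\label{lem:eventual}
If a global strong solution is bounded in $L^\infty(\R_+;H^s)$ for some $s>s_c$, and $\inf_{t,x}\rho>0$, then $\|(a,u)(t)\|_X\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Since $s>\frac N2\ge1$, the equations and \eqref{Csimple} show that $(a,u)$ is Lipschitz in time with values in $L^2$. By \eqref{energy} and interpolation, $u(t)\to0$ in $\dot H^r$ for $0<r<s$. Thus $u\cdot\nabla u$ and $\cA(u,\rho)$ tend to $0$ in $L^2$.

Put $h=H'(\rho)-H'(1)$. Then $\partial_tu+\nabla h\to0$ in $L^2$. Averaging over $[t,t+\eta]$ gives $\limsup_{t\to\infty}\|\Delta_jh(t)\|\lesssim\eta$ for each $j$ and every $\eta>0$. As $(h,u)$ is bounded in $H^s$, dominated convergence gives $\|(h,u)(t)\|_X\to0$. Lemma \ref{lem:comp} transfers this from $h$ to $a$.
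\end{proof}

From now on, $(\rho,u)$ is as in Theorem \ref{thm:decay}. After time $t_0$ it is the solution of Theorem \ref{thm:global}. So \eqref{energy} holds on $\R_+$, and \eqref{weighted} holds for $t_1\ge t_0$.

\subsection{Duhamel formulas}
In terms of the momentum $m=\rho u$, the system reads
\[
\partial_ta+\Div m=0,\qquad\partial_tm+\gamma\nabla a+\mu\Lambda^\alpha m=\cN,
\]
\[
\cN=\mu(m\Lambda^\alpha a-a\Lambda^\alpha m)-\Div(m\otimes u)-\nabla\big(aQ(a)\big).
\]
Here $aQ(a)=\rho^\gamma-1-\gamma a$, so $Q(0)=0$. Because $||\eta|^\alpha-|\xi-\eta|^\alpha|\le|\xi|^\alpha$,
\begin{equation}\label{N0}
|\widehat\cN|\lesssim|\xi|^\alpha|\widehat a|*|\widehat m|+|\xi|\big(|\widehat m|*|\widehat u|+|\widehat a|*|\widehat{Q(a)}|\big)\lesssim|\xi|^\alpha\|a\|\|u\|+|\xi|\|(a,u)\|^2 .
\end{equation}
Let $\omega=\min\{1,|\xi|^{1-\alpha}\}$ and $d=|\xi|^\alpha\omega^2$. The computation \eqref{lin} applies at a single frequency, to the pair $(c\widehat a,\widehat m)$. Since $\widehat a_0$ and $\widehat m_0$ are bounded, it gives, for some $c_0>0$,
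\begin{equation}\label{Da}
|\widehat a(t)|\lesssim e^{-c_0td}+\omega\int_0^te^{-c_0(t-\tau)d}|\widehat\cN(\tau)|\dd\tau .
\end{equation}
We also have
\begin{equation}\label{Dm}
\widehat m(t)=e^{-\mu t|\xi|^\alpha}\widehat m_0+\int_0^te^{-\mu(t-\tau)|\xi|^\alpha}\big(\widehat\cN-i\gamma\xi\widehat a\big)(\tau)\dd\tau .
\end{equation}

The relevant frequency scale and norms are
\[
\ell=\ell(t)=(1+t)^{-\frac1{2-\alpha}},\qquad\|f\|_{q,t}=\|\jx^q\widehat f\|,
\]
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $q>\frac N2$,
\begin{equation}\label{algebra}
|\widehat f|*|\widehat g|\lesssim\jx^{-q}\|f\|_{q,t}\|g\|_{q,t},\qquad\|fg\|_{q,t}\lesssim\ell^{N/2}\|f\|_{q,t}\|g\|_{q,t}.
\end{equation}
Also $td\gtrsim(|\xi|/\ell)^\alpha$ when $|\xi|\ge\ell$ and $t\ge1$. Hence $e^{-c_0td/2}$ decays faster than any power of $\jx$.

\subsection{Rough upper bounds}
\begin{proposition}\label{prop:rough}
For all $t\ge0$,
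\begin{gather}
|\xi||\widehat a|+|\widehat\cN|\lesssim|\xi|^\alpha+|\xi|^2,\qquad\int_0^t\|u\|\dd\tau\lesssim\ell^{-1},\label{crude}\\
|\widehat m|+|\widehat u|\lesssim1\quad\text{and}\quad|\widehat a|\lesssim1+|\xi|/\ell\qquad\text{for }|\xi|\le1 .\label{lowfreq}
\end{gather}
For large $t$,
\begin{equation}\label{rough}
\|a\|_{L,t}\lesssim\ell^{N/2},\qquad\|u\|_{L,t}\lesssim\ell^{N/2-1+\alpha}.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1}: Low frequencies. By \eqref{energy} and \eqref{N0}, $|\widehat\cN|\lesssim|\xi|^\alpha+|\xi|$. Then \eqref{Da} gives $|\widehat a|\lesssim\omega^{-1}(1+|\xi|^{1-\alpha})$, which proves the first bound in \eqref{crude}. By \eqref{Dm}, $\widehat m$ is bounded for $|\xi|\le1$. So is $\widehat u=\widehat m-\widehat{au}$.

Splitting $u(\tau)$ at frequency $\ell(t)$ and using \eqref{energy}, we get
\[
\int_0^t\|u\|\dd\tau\lesssim t\ell^{N/2}+t^{1/2}\ell^{-\alpha/2}\lesssim\ell^{-1}.
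\]
Returning to \eqref{N0} and \eqref{Da}, for $|\xi|\le1$ we find $|\widehat a|\lesssim1+\omega|\xi|^\alpha/\ell+\omega|\xi|/d$. This completes \eqref{lowfreq}.

\textbf{Step 2}: Smoothing. Let $Y(t)=\sum_j4^je_j(t)^2$. As $N\ge2$, we have $L^2\cap X\subset H^1$, so $Y$ is bounded on $[t_0,\infty)$. For $t\ge\max\{t_0,1\}$ and $1\le n\le M-3$, we claim that
\begin{equation}\label{smoothing}
\sum_j4^j(td_j)^ne_j(2t)^2\lesssim Y(t).
\end{equation}
Divide $[t,2t]$ into $n$ equal intervals, indexed by $i=0,\dots,n-1$. On the $i$th interval, use \eqref{weighted} with $w_j=2^jd_j^{i/2}$. It gives a time at which the sum with the extra factor $td_j$ is controlled. Then \eqref{weighted} with the next weight carries this bound to the end of the interval. This proves the claim.

Let $R\ge1$, and let $t$ be so large that $3R\ell\le1$. Use \eqref{lowfreq} for $2^j\le R\ell$. For the other blocks we have $td_j\ge R/2$, and we use \eqref{smoothing} with $n=1$. This gives
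\[
Y(2t)\le C_R\,\ell^{N+2}+CR^{-1}Y(t).
\]
Fix $R$ with $CR^{-1}\le2^{-N-3}$. Since $\ell(t)\le2\ell(2t)$, iteration gives $Y\lesssim\ell^{N+2}$. Now \eqref{smoothing} with $n=\lceil2L/\alpha\rceil$ yields
\[
\sum_{2^j\ge\ell}(2^j/\ell)^{2L}e_j^2\lesssim\ell^N .
\]
On these blocks $\omega_j\ge\ell^{1-\alpha}$. Together with \eqref{lowfreq}, this proves \eqref{rough}.
\end{proof}

\subsection{Refined upper bounds}
Let $t$ be large and $\frac N2<q\le L$. By \eqref{algebra} and \eqref{rough}, $\|m\|_{q,t}\sim\|u\|_{q,t}$. By Lemma \ref{lem:comp}, $\|Q(a)\|_{q,t}\lesssim\|a\|_{q,t}$. So \eqref{N0} improves to
\begin{equation}\label{N1}
|\widehat\cN|\lesssim\jx^{-q}\big(|\xi|^\alpha\|a\|_{q,t}\|u\|_{q,t}+|\xi|\|(a,u)\|_{q,t}^2\big).
\end{equation}
In particular, \eqref{rough} gives $|\widehat\cN|\lesssim|\xi|^\alpha\ell^{N-1+\alpha}\jx^{1-L}$.

We split every Duhamel integral at $\tau=t/2$, noting that $\ell(\tau)\sim\ell(t)$ on $[t/2,t]$. In \eqref{Da}, we use \eqref{N0} and \eqref{crude} on the first half. Since $\omega\le|\xi|^{1-\alpha}$ and $t\le\ell^{\alpha-2}$,
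\[
|\widehat a|\lesssim e^{-c_0td/2}\Big(1+\frac{|\xi|}\ell+t|\xi|^{2-\alpha}\Big)+t|\xi|\ell^{N-1+\alpha}\jx^{1-L}\lesssim\jx^{2-L}.
\]
In \eqref{Dm}, we use this bound on the second half and \eqref{crude} on the first. We obtain
\[
|\widehat m|\lesssim e^{-\mu t|\xi|^\alpha/4}+\ell^{1-\alpha}\jx^{3-L}.
\]
Let $q=L-N-3=K+N+1$. We have $t^{-1/\alpha}\lesssim\ell$ and
\begin{equation}\label{heatfast}
t^{-\frac N{2\alpha}}\sim\ell^{\frac N2+\frac N\alpha(1-\alpha)}\le\ell^{\frac N2+2(1-\alpha)} .
\end{equation}
Therefore
\begin{equation}\label{refined}
\|a\|_{q,t}\lesssim\ell^{N/2},\qquad\|u\|_{q,t}\lesssim\ell^{N/2+1-\alpha}.
\end{equation}
These are the upper bounds in Theorem \ref{thm:decay}(1).

Since $N>2-\alpha$, the function $\|(a,u)\|^2$ is integrable in time. So \eqref{N0} and \eqref{N1} now give
\begin{equation}\label{N2}
\int_0^\infty|\widehat\cN|\dd\tau\lesssim|\xi|^\alpha+|\xi|,\qquad|\widehat\cN(t)|\lesssim|\xi|^\alpha\ell^{N+1-\alpha}\jx^{1-q}\quad\text{for large }t .
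\end{equation}
Apply $\PP$ to \eqref{Dm}. This removes the term $i\gamma\xi\widehat a$, and leaves
\[
\big|\widehat{\PP m}-e^{-\mu t|\xi|^\alpha}\widehat{\PP m_0}\big|\lesssim(|\xi|^\alpha+|\xi|)e^{-\mu t|\xi|^\alpha/2}+\ell^{N+1-\alpha}\jx^{1-q}.
\]
The right side has $L^2$ norm $\lesssim t^{-1-N/(2\alpha)}+\ell^{3N/2+1-\alpha}$, and $\ell^{3N/2+1-\alpha}\sim t^{-r_*}$. By \eqref{algebra} and \eqref{refined}, also $\|m-u\|=\|au\|\lesssim t^{-r_*}$. This proves Theorem \ref{thm:decay}(2).

\subsection{The lower bounds}
By dominated convergence, $t^{N/(2\alpha)}\|e^{-\mu t\Lambda^\alpha}\PP m_0\|$ tends to a positive multiple of $|\int m_0\dd x|$. With part (2), this proves part (3) for $\alpha>\alpha_N$.

Assume from now on that $\alpha<1$, and define
\[
\bar a(t)=e^{-\frac\gamma\mu t\Lambda^{2-\alpha}}a_0,\qquad\bar u=-\frac\gamma\mu\nabla\Lambda^{-\alpha}\bar a .
\]

\begin{lemma}\label{lem:profile}
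There is $\delta>0$ such that, for large $t$,
\[
\|a-\bar a\|_{1,t}\lesssim\ell^{N/2+\delta},\qquad\|u-\bar u\|\lesssim\ell^{N/2+1-\alpha+\delta}.
\]
\end{lemma}
\begin{proof}
Let $|\xi|\le1$. The function $b=a-\mu^{-1}\Lambda^{-\alpha}\Div m$ satisfies $|\widehat b-\widehat a|\lesssim|\xi|^{1-\alpha}$, by \eqref{lowfreq}. It solves
\[
\partial_tb+\tfrac\gamma\mu\Lambda^{2-\alpha}b=\tfrac\gamma\mu\Lambda^{2-\alpha}(b-a)-\mu^{-1}\Lambda^{-\alpha}\Div\cN .
\]
Duhamel's formula and \eqref{N2} give $|\widehat a-\widehat{\bar a}|\lesssim|\xi|^{1-\alpha}$ for all $t$. Next,
\[
(\partial_t+\mu\Lambda^\alpha)(m-\bar u)=\cN-\gamma\nabla(a-\bar a)-\partial_t\bar u .
\]
The last two terms have Fourier transforms $O(|\xi|^{2-\alpha})$. Using \eqref{N2} and $|\widehat{au}|\lesssim\ell^N$, we get
\[
|\widehat u-\widehat{\bar u}|\lesssim e^{-\mu t|\xi|^\alpha/2}+|\xi|^{2-2\alpha}+\ell^N .
\]
We use these two bounds for $|\xi|\le R\ell$, where $1\le R\le1/\ell$. For $|\xi|>R\ell$ we use \eqref{refined}, which also holds for $(\bar a,\bar u)$. With \eqref{heatfast}, this gives
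\[
\ell^{-N/2}\|a-\bar a\|_{1,t}+\ell^{-N/2-1+\alpha}\|u-\bar u\|\lesssim R^{N/2+2}\ell^{1-\alpha}+R^{-1}.
\]
Take $R=\ell^{-\delta}$ with $\delta=(1-\alpha)/(\frac N2+3)$.
\end{proof}

Both $\ell^{-N/2}\|\bar a\|$ and $\ell^{-N/2-1+\alpha}\|\bar u\|$ tend to positive multiples of $|\int a_0\dd x|$. So the lemma completes the proof of part (1). It remains to construct the example in part (3).

\textbf{Step 1}: A profile that generates vorticity. We look for a real function $f$ with $\widehat f\in C_c^\infty(\R^N\setminus\{0\})$ and
\begin{equation}\label{nonzero}
\PP\,\cC(\nabla\Lambda^{-\alpha}f,f)\ne0 .
\end{equation}
Write $\xi=\eta+\zeta$, and let $\eta^\perp$ be the component of $\eta$ orthogonal to $\xi$. Then $\zeta^\perp=-\eta^\perp$. By \eqref{symbol}, the symmetrized symbol of the quadratic form in \eqref{nonzero} is a nonzero constant times
\[
\eta^\perp\,\frac{(|\zeta|^\alpha-|\eta|^\alpha)(|\xi|^\alpha-|\eta|^\alpha-|\zeta|^\alpha)}{|\eta|^\alpha|\zeta|^\alpha}.
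\]
This does not vanish at $\eta=\mathbf e_1$, $\zeta=2\mathbf e_2$. Let $\widehat f\ge0$ be even, and made of four narrow bumps at $\pm\mathbf e_1$ and $\pm2\mathbf e_2$. Only the bumps at $\mathbf e_1$ and $2\mathbf e_2$ contribute near $\xi=\mathbf e_1+2\mathbf e_2$, so \eqref{nonzero} holds.

\textbf{Step 2}: The data. Put $\psi=e^{\frac\gamma\mu\Lambda^{2-\alpha}}f$ and $\ell_n=2^{-2^n}$, and take
\[
a_0(x)=\sum_{n\ge1}n^{-2}\ell_n^N\psi(\ell_nx),\qquad u_0=0 .
\]
These data lie in $L^1\cap H^\infty$. We multiply $f$ by a small constant to make them as small as required. With $t_n=\ell_n^{\alpha-2}$ and $1\le\tau\le2$, define
\[
(a^n,u^n)(\tau,y)=n^2\ell_n^{-N}\big(a,\ \ell_n^{\alpha-1}u\big)(t_n\tau,y/\ell_n).
\]
By Lemma \ref{lem:profile}, replacing $(a,u)$ by $(\bar a,\bar u)$ changes this pair by $O(n^2\ell_n^\delta)$ in $H^1\times L^2$.

In the rescaled $\bar a$, consider the term of index $n'$, whose frequency is $\lambda=\ell_{n'}/\ell_n$. If $n'>n$, then $\lambda\le\ell_n$, and its $H^1$ norm is $O((n/n')^2\ell_n^{N/2})$. If $n'<n$, then $\lambda\ge\ell_n^{-1/2}$, and its $H^1$ norm is $O((n/n')^2\lambda^{N/2+1}e^{-c_1\lambda})$ for some $c_1>0$. So only the term $n'=n$ survives. Uniformly for $\tau\in[1,2]$,
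\[
a^n\to a^\infty:=e^{-\frac\gamma\mu\tau\Lambda^{2-\alpha}}\psi\ \text{ in }H^1,\qquad u^n\to u^\infty:=-\tfrac\gamma\mu\nabla\Lambda^{-\alpha}a^\infty\ \text{ in }L^2 .
\]

\textbf{Step 3}: Conclusion. Let $p^n(\tau,y)=n^4\ell_n^{-2N-1+\alpha}(\PP u)(t_n\tau,y/\ell_n)$. Then
\[
\|p^n(\tau)\|=n^4t_n^{r_*}\|\PP u(t_n\tau)\| ,
\]
and the velocity equation becomes
\[
\ell_n^{2-2\alpha}\big(\partial_\tau p^n+\PP(u^n\cdot\nabla u^n)\big)+\mu\Lambda^\alpha p^n+\mu\PP\,\cC(u^n,a^n)=0 .
\]
Suppose that $\|\PP u(t)\|=O(t^{-r})$ for some $r>r_*$. Then $p^n\to0$ in $L^\infty(1,2;L^2)$. By \eqref{refined}, $\|u^n\cdot\nabla u^n\|_{L^1}\lesssim n^4$. By Step 2, the Fourier transform of $\cC(u^n,a^n)$ converges locally uniformly to that of $\cC(u^\infty,a^\infty)$.

Test the equation against fields whose spatial Fourier transform belongs to $C_c^\infty((1,2)\times(\R^N\setminus\{0\}))$, and let $n\to\infty$. We obtain $\PP\,\cC(u^\infty,a^\infty)=0$ for $1<\tau<2$, and by continuity also at $\tau=1$. Since $a^\infty(1)=f$, this contradicts \eqref{nonzero}. Theorem \ref{thm:decay} is proved. \qed

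\end{document}
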